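\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\U}{\Upsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\co}[1]{\langle #1\rangle}

\title{A short proof of convergence for a rapidly rotating fluid\\ under a random stationary wind stress}
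\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dalibard's convergence theorem for the three-dimensional Navier--Stokes--Coriolis system driven by a random, stationary, non-resonant wind, in the limit of fast rotation and small vertical viscosity. The solution is compared with a field made only of the leading interior term and of first order layers at the walls. This field misses the equation by a remainder of order one. The remainder oscillates, however, and one integration by parts in time removes it from the energy estimate. The argument applies to each realization of the wind. It gives almost sure convergence, and it dispenses with one of the two spectral hypotheses of the original statement.
\end{abstract}

\section{Introduction}

This paper is concerned with a model of wind-driven ocean currents studied by A.-L.~Dalibard in \cite{D}. The fluid fills $\U=\T^2\times(0,a)$, where $\T^2=\R^2/(a_1\Z\times a_2\Z)$. In dimensionless variables $x=(x_h,z)$, its velocity $u=u^{\e,\nu}$ solves
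\begin{equation}\label{NS}
\begin{gathered}
\p_tu+u\cdot\nabla u+\frac1\e e_3\wedge u-\Delta_hu-\nu\p_z^2u+\nabla p=0,\qquad \dv u=0,\qquad u_{|t=0}=u_0,\\
u_{|z=0}=0,\qquad u_{3|z=a}=0,\qquad \p_zu_{h|z=a}=\beta\sigma^\e .
\end{gathered}
\end{equation}
Here $\e$ is the Rossby number, $\nu$ the vertical viscosity and $\beta$ the amplitude of the wind. The stress $\sigma(t,\tau,x_h;\omega)$ is random and depends on a slow time $t$ and a fast time $\tau$. For any function of these two times we write $f^\e(t)=f(t,t/\e)$.

We fix $T>0$ and a sequence of parameters, with $\e,\nu\in(0,1]$, such that
\begin{equation}\label{regime}
\e\to0,\qquad \nu=O(\e),\qquad \sqrt{\e\nu}\,\beta=O(1).
\end{equation}
We set
\[
\ell=\sqrt{\e\nu},\qquad \kappa=\sqrt{\frac\nu\e}=\frac\ell\e=\frac\nu\ell,\qquad \gamma=\nu\beta=\kappa\ell\beta .
\]
The Ekman thickness $\ell$ tends to zero, while $\kappa$ and $\gamma$ stay bounded.

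\subsection{Background on rotating fluids}

Let
\[
\cH=\{f\in L^2(\U)^3:\ \dv f=0,\ f_{3|z=0}=f_{3|z=a}=0\},\qquad
\cV=\{f\in\cH\cap H^1:\ f_{|z=0}=0\},
\]
and let $\Proj$ be the orthogonal projection onto $\cH$. We write $\|\cdot\|$ for the norm of $L^2(\U)$, $(f,g)=\int_\U f\cdot g$ for the bilinear pairing, and $\co{f,g}=(\bar f,g)$. We also use
\begin{gather*}
b(f,g,v)=(f\cdot\nabla g,v),\qquad D(f,v)=(\nabla_hf,\nabla_hv)+\nu(\p_zf,\p_zv),\\
\Lambda(f,v)=\Big(\p_tf+\frac1\e e_3\wedge f,v\Big)+D(f,v),\qquad
\|f\|_\nu^2=\|f\|^2+\|\nabla_hf\|^2+\nu\|\p_zf\|^2 .
\end{gather*}
Horizontal vectors are identified with vectors whose third component is zero. On them, $e_3\wedge$ acts as $Jm=m^\perp=(-m_2,m_1)$.

A \emph{weak solution} of \eqref{NS} is understood in Leray's sense. It is a real field $u\in L^2(0,T;\cV)$, weakly continuous with values in $\cH$, with $u(0)=u_0$, such that
\begin{equation}\label{weak}
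\frac{d}{dt}(u,\phi)=\Big(u,\p_t\phi+\frac1\e e_3\wedge\phi\Big)-D(u,\phi)+b(u,\phi,u)+\gamma\int_{z=a}\sigma^\e\cdot\phi_h
\end{equation}
in $\mathcal D'(0,T)$ for every Lipschitz map $\phi:[0,T]\to\cV$, and such that for all $t$
\begin{equation}\label{leray}
\frac12\|u(t)\|^2+\int_0^tD(u,u)\le\frac12\|u_0\|^2+\gamma\int_0^t\!\!\int_{z=a}\sigma^\e\cdot u_h .
\end{equation}

The Coriolis operator $L=\Proj(e_3\wedge\cdot)$ is diagonalized by Fourier series (see \cite{CDGG}). Let $k=(k_h,k_3)$ range over $\frac{2\pi}{a_1}\Z\times\frac{2\pi}{a_2}\Z\times\frac\pi a\Z$; this is the vector called $k'$ in \cite{D}. Put $c=(a_1a_2a)^{-1/2}$ and, for $k\neq0$, $\lambda_k=-k_3/|k|$ and
\[
N_k=\begin{cases}
c\,e^{ik_h\cdot x_h}\Big(\dfrac{\lambda_kk_h-ik_h^\perp}{|k_h|}\cos(k_3z),\ i\dfrac{|k_h|}{|k|}\sin(k_3z)\Big)&\text{if }k_h\ne0,\\[3mm]
c\,(\operatorname{sgn}k_3,\,i,\,0)\cos(k_3z)&\text{if }k_h=0.
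\end{cases}
\]
To include the constant fields we count the origin twice, with $N_{0^\pm}=\frac c{\sqrt2}(\pm1,i,0)$ and $\lambda_{0^\pm}=\mp1$. The $N_k$ form an orthonormal basis of $\cH$, and a direct computation gives
\begin{equation}\label{pk}
e_3\wedge N_k-i\lambda_kN_k=\nabla p_k,\qquad p_k=c\frac{|k_h|}{|k|^2}e^{ik_h\cdot x_h}\cos(k_3z)\quad(p_k=0\text{ if }k_h=0).
\end{equation}
Thus $\cL(\tau)=\exp(-\tau L)$ multiplies $N_k$ by $e^{-i\lambda_k\tau}$. We denote by $\Proj_N$ the projection onto the modes $|k|\le N$. It preserves real fields, since $\overline{N_k}=\pm N_{-k}$.

On $\cH$ we use the norms
\[
\|f\|_{s,s'}^2=\sum_k(1+|k_h|^2)^s(1+k_3^2)^{s'}|\co{N_k,f}|^2,\qquad s\in\R,\ s'\in\{0,1\},
\]
which $\cL(\tau)$ preserves. They are the norms of the anisotropic spaces $H^{s,s'}=H^{s'}(0,a;H^s(\T^2))$, because $\co{\p_zN_k,\p_zf}=k_3^2\co{N_k,f}$ for $f\in\cH\cap H^{0,1}$.

\subsection{The limit equation}

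Let $(\theta_s)_{s\in\R}$ be a measure preserving flow on a probability space $E$. Let $X$ be the space of functions $f(t,\tau,x_h)$ on $[0,T]\times\R\times\T^2$ such that $f$, $\p_tf$, $\p_\tau f$ and their horizontal derivatives of order at most $3$ belong to $L^\infty$. For $\alpha>0$, put
\[
\mathcal F_\alpha\sigma(\lambda)=\frac1{2\pi}\int_\R e^{-\alpha|\tau|-i\lambda\tau}\sigma(\tau)\,d\tau .
\]
We make two assumptions on the wind. The second one keeps the name it has in \cite{D}.
\begin{itemize}
\item[\bf(H0)] $\sigma(t,\tau+s,x_h;\omega)=\sigma(t,\tau,x_h;\theta_s\omega)$, and $\|\sigma(\cdot\,;\omega)\|_X$ is essentially bounded on $E$.
\item[\bf(H2)] There are neighbourhoods $V_\pm$ of $\pm1$ such that
\[
\lim_{\alpha\to0}\ \sup_{\lambda\in V_+\cup V_-}\|\mathcal F_\alpha\sigma(\lambda)\|_{L^\infty([0,T]\times E\times\T^2)}=0 .
\]
\end{itemize}

Whenever the limits exist, we define the averages and the \emph{resonant part} of a function of $\tau$ by
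\[
\cE_\lambda[f]=\lim_{\theta\to\infty}\frac1\theta\int_0^\theta e^{-i\lambda\tau}f(\tau)\,d\tau,\qquad
\Res R=\sum_k\cE_{-\lambda_k}\big[\co{N_k,R}\big]N_k .
\]
The limit equation, or envelope equation, is
\begin{equation}\label{lim}
\p_tw+\bar Q(w,w)-\Delta_hw+\kappa S_B(w)+\gamma S_T(\sigma)=0,\qquad w_{|t=0}=u_0 .
\end{equation}
Its quadratic term is $\bar Q(w,w)=\Res\,[\cL(\tau)w\cdot\nabla\cL(\tau)w]$. Equivalently,
\[
(\bar Q(w,w),v)=\bar b(w,w,v),\qquad \bar b(f,g,v)=\cE_0\big[b(\cL(\tau)f,\cL(\tau)g,\cL(\tau)v)\big].
\]
These averages exist for finite sums of modes, and Lemma \ref{lem:tri} extends them by continuity. Like $b$, the form $\bar b$ is antisymmetric in its last two arguments. The pumping terms at the bottom and at the top are
\begin{gather}
S_B(w)=\sum_kA_k\co{N_k,w}N_k,\qquad A_k=\frac1{2a}\sum_\pm(1\pm\lambda_k)^2\eta_k^\pm,\qquad \eta_k^\pm=\sqrt{1\mp\lambda_k}\,\frac{1\pm i}{\sqrt2},\label{SB}\\
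S_T(\sigma)=-\sum_k\cE_{-\lambda_k}\Big[\int_{z=a}\overline{N_{k,h}}\cdot\sigma\Big]N_k .\label{ST}
\end{gather}
Inserting $1-\lambda_k^2=|k_h|^2/|k|^2$ and the expression of $N_k$, one recovers the formulas of \cite[\S3.1 and \S1.2]{D}. The $A_k$ are bounded, have nonnegative real part, and vanish when $k_h=0$.

The next lemma, proved in Appendix A, is the only place where stationarity and {\bf(H2)} are used.

\begin{lemma}\label{lem:wind}
Assume {\bf(H0)} and {\bf(H2)}. There are a constant $C$ and an even Schwartz function $\varphi$, with $\int_\R\varphi=1$, such that almost surely:
\begin{itemize}
\item[(i)] $\varphi*_\tau(e^{\pm i\tau}\sigma)=0$;
\item[(ii)] the averages in \eqref{ST} exist for all $k$ and all $t\in[0,T]$, and $\|S_T(\sigma)(t)\|_{H^1}\le C$.
\end{itemize}
\end{lemma}

The solvability of \eqref{lim} is known: see \cite[Proposition 6.5]{CDGG} for $\sigma=0$, and \cite[\S1.2]{D}. For completeness, Appendix B contains a proof of the version we need.

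\begin{proposition}\label{prop:lim}
Let $u_0\in\cH\cap H^{0,1}$, and fix $\omega$ for which Lemma \ref{lem:wind} holds. For all $\kappa\ge0$ and $\gamma\in\R$, equation \eqref{lim}, read mode by mode, has a unique solution $w\in L^\infty(0,T;\cH)\cap L^2(0,T;H^{1,1})$. Each coefficient $\co{N_k,w}$ is Lipschitz in $t$.
\end{proposition}

\subsection{The convergence theorem}

Set $\|f\|_Y=\sup_{t\le T}\|f(t)\|+\|\nabla_hf\|_{L^2((0,T)\times\U)}$.

\begin{theorem}\label{thm}
Assume \eqref{regime}, {\bf(H0)} and {\bf(H2)}, and let $u_0\in\cH\cap H^{0,1}$. Let $u^{\e,\nu}$ be a random field which is almost surely a weak solution of \eqref{NS}, and let $w$ solve \eqref{lim}. Then
\[
\Big\|u^{\e,\nu}-\exp\Big(-\frac t\e L\Big)w\Big\|_Y\longrightarrow0
\]
almost surely and in $L^p(E)$ for every $p<\infty$. In particular, the difference tends to zero in
\[
L^2([0,T]\times E,H^{1,0})\cap L^\infty([0,T],L^2(E\times\U)).
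\]
\end{theorem}

\begin{remark}
{\bf(i)} This contains the main theorem of \cite[\S1.3]{D}. There, $\sigma$ is stationary, has finitely many horizontal Fourier modes, and is bounded and Lipschitz in $(t,\tau)$ with values in $L^\infty(\T^2\times E)$. Its version with continuous paths therefore satisfies {\bf(H0)}. The further hypothesis {\bf(H1)} of \cite{D}, a uniform bound on $\mathcal F_\alpha\sigma$ in $L^1(\R_\lambda)$, is not needed.

{\bf(ii)} As in \cite{D}, the torus is arbitrary, the flow $(\theta_s)$ need not be ergodic, and $\kappa,\gamma$ need not converge, so that $w$ varies along the sequence. The notion of weak solution is left implicit in \cite{D}; the energy estimate of \cite[\S4.3]{D} relies on \eqref{leray}, as ours does.
\end{remark}

\subsection{Strategy of the proof}

Ekman layers were justified by E.~Grenier and N.~Masmoudi \cite{GM} for well-prepared data, and by N.~Masmoudi \cite{M} for general data; see also the book \cite{CDGG}. Deterministic winds are treated in \cite{DG,M,DSR}, and transport noise in \cite{GS}. For general data, the usual method combines the filtering of S.~Schochet \cite{S} and E.~Grenier \cite{G} with the construction of an approximate solution whose remainder is small in norm. In \cite{D}, which contains the only earlier proof of the theorem that we know of, this requires an oscillating interior corrector, a second boundary layer to cancel its trace, and a last corrector for the remaining traces. The surface layer is moreover damped artificially, which leads to a second envelope equation. None of these objects appears below. Three observations replace them.

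\smallskip
$\bullet$ \emph{The remainder need not be small.} In the energy estimate it is paired with $u-\cL(t/\e)w$. Testing \eqref{NS} against one wave, completed by its Ekman layer, shows that each filtered Fourier coefficient of $u$ is close to a function bounded in $W^{1,1}(0,T)$. A remainder with no resonant part then disappears after an integration by parts in time (Lemma \ref{lem:filter}).

$\bullet$ \emph{Non-resonance is a spectral gap.} By Lemma \ref{lem:wind}(i), the low frequencies of the heat kernel do not act on the wind in the rotating variables. Taylor's formula then gives the decay of the undamped surface layer.

$\bullet$ \emph{Layers thinner than $\sqrt\nu$ do not affect the nonlinear term.} Since a remainder of order one is allowed, a single formula gives, at either wall, a layer which is exactly divergence free and tangent to the boundary. For the inertial modes $k_h=0$, a cut-off is enough.

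\smallskip
Several of these ideas have precedents. The closest to the first one are the work of J.-Y.~Chemin, F.~Fanelli and I.~Gallagher \cite{CFG}, where weak convergence disposes of a remainder of order one for well-prepared flows over topography, and the use of filtered solutions in a relative energy estimate by N.~Masmoudi \cite{M2} for the low Mach number limit. Waves corrected by boundary layers serve as test functions in \cite{DGLM}. Artificial layers absorbed by the dissipation go back to T.~Kato \cite{K}. The heat kernel representation of the surface layer is taken from \cite{D}, and our use of the gap is the classical argument behind Bohr's inequality. The bottom profiles are those of \cite{M,CDGG}, and Lemma \ref{lem:tri} is an anisotropic estimate of the kind used in \cite{CDGG}.

Section \ref{sec:BL} constructs the layers, Section \ref{sec:int} gathers the estimates in the interior, and Section \ref{sec:proof} proves the theorem. Until the last lines of the proof, $\omega$ is fixed in the set of full measure given by {\bf(H0)} and Lemma \ref{lem:wind}. The symbols $O(\cdot)$ and $o(1)$ refer to \eqref{regime}. They are uniform in $t$ and in the test fields, but may depend on the modes involved.

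\section{Construction of the boundary layer terms}\label{sec:BL}

A family $\psi$ of Lipschitz maps $[0,T]\to\cH\cap H^1$, indexed by the parameters, is called \emph{thin} if
\[
\|\psi\|=o(1),\qquad\|\psi\|_{L^\infty}+\|\psi\|_\nu=O(1),\qquad |b(f,\psi,v)|\le o(1)\|f\|_\nu\|v\|_\nu\quad\text{for }f,v\in\cV .
\]
A field $R(t,\tau,x)$, independent of the parameters, is called \emph{regular} if it is bounded in $H^1(\U)$ uniformly in $(t,\tau)$ and each $\co{N_k,R}$ is Lipschitz in $(t,\tau)$. This section proves the following statement.

\begin{lemma}\label{lem:BL}
There are thin families $\psi_k,\psi_T$ and regular fields $R_k,R_T$ such that $\psi_T$ and
\[
\phi_k:=e^{-i\lambda_kt/\e}N_k+\psi_k
\]
take their values in $\cV$ and, for all $v\in\cV$,
\begin{align}
\Lambda(\phi_k,v)&=|k_h|^2e^{-i\lambda_kt/\e}(N_k,v)+\kappa(R_k^\e,v)+o(1)\|v\|_\nu,&\Res R_k&=A_kN_k,\label{Lk}\\
\Lambda(\psi_T,v)&=\gamma\int_{z=a}\sigma^\e\cdot v_h+\gamma(R_T^\e,v)+o(1)\|v\|_\nu,&\Res R_T&=S_T(\sigma).\label{LT}
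\end{align}
All the bounds are uniform in $\omega$. The field $\psi_T$ is real, and a finite sum $\sum W_k\psi_k$ is real whenever $\sum W_kN_k$ is.
\end{lemma}

\subsection{Profiles at the surface and at the bottom}

We describe a layer by its horizontal transport $M$; the velocity is $-M'$, where primes denote derivatives in the stretched variable $\zeta\ge0$. A \emph{profile} is a $\mathbb C^2$-valued function $M(t,\tau,x_h,\zeta)$, with $M,M',M''$ continuous, such that
\begin{equation}\label{profile}
(\p_\tau+J)M=M'',\qquad\|M(\zeta)\|_X+\|M'(\zeta)\|_X+\|M''(\zeta)\|_X\le C(1+\zeta)^{-2}.
\end{equation}

\smallskip\noindent$\bullet$ \emph{The surface.} We construct a real profile $M_T$ with $M_T''(0)=\sigma$. Let
\[
G_\zeta(s)=\mathbf 1_{s>0}\,\frac{\zeta}{\sqrt{4\pi}\,s^{3/2}}\,e^{-\zeta^2/(4s)}=\zeta^{-2}G_1(s/\zeta^2).
\]
This kernel is smooth and nonnegative, has integral $1$, and solves $\p_sG=\p_\zeta^2G$ for $\zeta>0$. Hence
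\[
\Theta(\zeta):=e^{-\tau J}\big[G_\zeta*_\tau(e^{\tau J}\sigma)\big]
\]
solves $(\p_\tau+J)\Theta=\Theta''$ and tends uniformly to $\sigma$ as $\zeta\to0$. The entries of $e^{\tau J}$ are combinations of $e^{\pm i\tau}$. By Lemma \ref{lem:wind}(i), we may therefore replace $G_\zeta$ by $G_\zeta-G_\zeta*\varphi$ without changing $\Theta$. Since $\int\varphi=1$ and $\int s\varphi(s)\,ds=0$, Taylor's formula and scaling give
\[
\|G_\zeta-G_\zeta*\varphi\|_{L^1}\le C\|\p_s^2G_\zeta\|_{L^1}=C'\zeta^{-4}.
\]
Using $\|G_\zeta\|_{L^1}=1$ for $\zeta\le1$, we obtain $\|\Theta(\zeta)\|_X\le C(1+\zeta)^{-4}\|\sigma\|_X$. Now set
\[
M_T(\zeta)=\int_\zeta^\infty(y-\zeta)\Theta(y)\,dy .
\]
Then $M_T''=\Theta$, and the bound in \eqref{profile} holds uniformly in $\omega$. The function $(\p_\tau+J)M_T-M_T''$ is affine in $\zeta$ and tends to zero at infinity, so it vanishes.

\smallskip\noindent$\bullet$ \emph{The bottom.} Let $k_h\ne0$, so that $|\lambda_k|<1$. The vectors
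\[
n_k^\pm=\frac{c(1\pm\lambda_k)}{2|k_h|}(\pm k_h-ik_h^\perp)
\]
are orthogonal in $\mathbb C^2$ and satisfy
\[
Jn_k^\pm=\pm in_k^\pm,\qquad|n_k^\pm|^2=\frac{c^2}2(1\pm\lambda_k)^2,\qquad N_{k|z=0}=e^{ik_h\cdot x_h}(n_k^++n_k^-).
\]
Since $(\eta_k^\pm)^2=i(\pm1-\lambda_k)$ and $\operatorname{Re}\eta_k^\pm>0$, the function
\begin{equation}\label{Mk}
M_k=-e^{i(k_h\cdot x_h-\lambda_k\tau)}\sum_\pm\frac{e^{-\eta_k^\pm\zeta}}{\eta_k^\pm}\,n_k^\pm
\end{equation}
is a profile, with $M_k'(0)=e^{-i\lambda_k\tau}N_{k|z=0}$. Moreover $M_{-k}=\overline{M_k}$.

\subsection{The layer associated with a profile}

Let $\Gamma$ be one of the two walls, and let $d$ be the distance to $\Gamma$, that is, $d=z$ or $d=a-z$. For $f\in\cV$, the conditions $f_{|z=0}=0$, $f_{3|\Gamma}=0$ and $\p_zf_3=-\dv_hf_h$ give, at every height $z$,
\[
\|f(z)\|_{L^2(\T^2)}^2\le2\|f\|\,\|\p_zf\|\le\nu^{-1/2}\|f\|_\nu^2,\qquad\|f_3(z)\|_{L^2(\T^2)}\le Cd^{1/2}\|f\|_\nu .
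\]
Consequently, for $f,v\in\cV$,
\begin{equation}\label{thin}
|b(f,\psi,v)|\le C\|f\|_\nu\|v\|_\nu\int_0^a\Big(\nu^{-1/2}\|\nabla_h\psi\|_{L^\infty(\T^2)}+\nu^{-1/4}d^{1/2}\|\p_z\psi\|_{L^\infty(\T^2)}\Big)dz .
\end{equation}

\begin{lemma}\label{lem:layer}
For every profile $M$ there are a thin family $\psi$ and a regular field $R$ such that $\psi=-M'(0)^\e$ on $\Gamma$, $\psi=0$ on the other wall, and
\begin{gather}
\Lambda(\psi,v)=\kappa\int_\Gamma M''(0)^\e\cdot v_h+\kappa(R^\e,v)+O(\ell^{1/2})\|v\|_\nu\qquad\text{for all }v\in\cV,\label{layer1}\\
\cE_{-\lambda_k}\Big[\co{N_k,R}+\int_\Gamma\overline{N_{k,h}}\cdot M''(0)\Big]=0\qquad\text{for all }k,\ t.\label{layer2}
\end{gather}
The bounds depend on $M$ only through the constant in \eqref{profile}.
\end{lemma}

Identity \eqref{layer2} says that the pumping acting on a wave is the mean work of the wall stress on that wave.

\begin{proof}
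Fix a smooth function $\chi=\chi(d)$, equal to $1$ near $0$ and to $0$ near $a$. Define $\psi=\Psi^\e$, where
\[
\Psi=\p_dm-(\dv_hm)\nabla d,\qquad m=\ell\chi(d)\big(M(0)-M(d/\ell)\big).
\]
This field is divergence free and has the stated traces. With the notation $\cD g=(\p_d\chi)\,g-\chi\,(\dv_hg)\nabla d$, it reads
\[
\Psi=-\chi M'(d/\ell)-\ell\,\cD M(d/\ell)+\ell F,\qquad F:=\cD M(0).
\]
We set $R=(\p_\tau+e_3\wedge)F$. This field is regular, because $M(0)$ and $\p_\tau M(0)=M''(0)-JM(0)$ belong to $X$.

\smallskip\noindent$\bullet$ \emph{Estimates.} Put $\rho=\ell+(1+d/\ell)^{-2}$, so that $\int_0^a(\rho+\rho^2)\,dz=O(\ell)$. By \eqref{profile} we have, pointwise,
\begin{equation}\label{pointwise}
\begin{gathered}
|\psi|+|\nabla_h\psi|=O(\rho),\qquad\p_d\psi=-\ell^{-1}\chi M''+O(\rho),\\
\p_t\psi+\e^{-1}e_3\wedge\psi=-\e^{-1}\chi M'''+\kappa R^\e+O(\rho),
\end{gathered}
\end{equation}
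where the profiles are evaluated at $\tau=t/\e$, $\zeta=d/\ell$. For the second line, note that $\Psi$ is $C^1$ in $\tau$ when $d>0$, by the heat equation in \eqref{profile}. Thus $\p_t\psi-\e^{-1}(\p_\tau\Psi)^\e$ is bounded by the Lipschitz constant of $\Psi$ in $t$, which is $O(\rho)$; and $(\p_\tau+e_3\wedge)\Psi=-\chi M'''+\ell R+O(\ell\rho)$.

The first line of \eqref{pointwise} gives $\|\psi\|^2+\|\nabla_h\psi\|^2=O(\ell)$ and $\nu\|\p_z\psi\|^2=O(\nu/\ell)=O(1)$. As $\zeta^{1/2}(1+\zeta)^{-2}$ is integrable, it also bounds the integral in \eqref{thin} by
\[
C(\nu^{-1/2}\ell+\nu^{-1/4}\ell^{1/2})=C(\e^{1/2}+\e^{1/4}).
\]
Hence $\psi$ is thin. Next, an integration by parts in $d$ yields
\[
D(\psi,v)=-\kappa(\chi M'',\p_dv)+O(\ell^{1/2})\|v\|_\nu=\kappa\int_\Gamma M''(0)^\e\cdot v_h+\frac1\e(\chi M''',v)+O(\ell^{1/2})\|v\|_\nu .
\]
Adding the second line of \eqref{pointwise}, paired with $v$, we obtain \eqref{layer1}.

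\smallskip\noindent$\bullet$ \emph{The resonant part.} The field $F$ is divergence free. Its outward normal component is $\dv_hM(0)$ on $\Gamma$ and $0$ on the other wall. Using \eqref{pk} first in $\U$ and then on $\Gamma$, we find
\[
\co{N_k,e_3\wedge F-i\lambda_kF}=-(\nabla\overline{p_k},F)=\int_\Gamma\nabla_h\overline{p_k}\cdot M(0)=-\int_\Gamma\overline{N_{k,h}}\cdot(J-i\lambda_k)M(0).
\]
Since $M''(0)=(\p_\tau+J)M(0)$, the bracket in \eqref{layer2} equals $(\p_\tau+i\lambda_k)y$, where
\[
y=\co{N_k,F}+\int_\Gamma\overline{N_{k,h}}\cdot M(0).
\]
The function $y$ is bounded, so $\p_\tau(e^{i\lambda_k\tau}y)$ has mean zero. This is \eqref{layer2}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:BL}}

\noindent$\bullet$ \emph{The wind.} Apply Lemma \ref{lem:layer} to $M_T$ at the surface, and set $\psi_T=\ell\beta\psi$ and $R_T=R$. Since $\ell\beta=O(1)$, $\kappa\ell\beta=\gamma$ and $M_T''(0)=\sigma$, formulas \eqref{layer1}, \eqref{layer2} and \eqref{ST} give \eqref{LT}.

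\smallskip\noindent$\bullet$ \emph{The modes $k_h\ne0$.} For every $k$, it follows from \eqref{pk} and $(\nabla p_k,v)=0$ that
\begin{equation}\label{wave}
\Lambda(e^{-i\lambda_kt/\e}N_k,v)=|k_h|^2e^{-i\lambda_kt/\e}(N_k,v)+O(\nu^{1/2})\|v\|_\nu .
\end{equation}
If $k_h\neq0$, let $\psi_k,R_k$ be given by Lemma \ref{lem:layer}, applied to $M_k$ at the bottom. Then $\phi_k$ vanishes at $z=0$. The boundary term in \eqref{layer1} is zero because $v\in\cV$, and the first half of \eqref{Lk} follows. By \eqref{layer2} and \eqref{Mk}, the coefficient of $N_j$ in $\Res R_k$ vanishes unless $j_h=k_h$ and $\lambda_j=\lambda_k$. These conditions force $j=k$, and that coefficient equals
\[
a_1a_2\sum_\pm\eta_k^\pm|n_k^\pm|^2=A_k .
\]

\noindent$\bullet$ \emph{The modes $k_h=0$.} Take $R_k=0$ and
\[
\psi_k=-\exp(-z/\nu^{3/4})\,e^{-i\lambda_kt/\e}N_k .
\]
This field is horizontal and independent of $x_h$, so $\phi_k\in\cV$. It satisfies $\p_t\psi_k+\e^{-1}e_3\wedge\psi_k=0$. Both $\|\psi_k\|_\nu$ and the integral in \eqref{thin}, with $d=z$, are $O(\nu^{1/8})$. Hence $\psi_k$ is thin and $\Lambda(\psi_k,v)=o(1)\|v\|_\nu$. Together with \eqref{wave} and $A_k=0$, this proves \eqref{Lk}.

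Finally, all these constructions commute with complex conjugation, which gives the last assertion of the lemma.\qed

\section{The flow in the interior}\label{sec:int}

We need two facts about the interior. The envelope equation is stable in the energy norm, and the solutions of \eqref{NS} do not feel a force whose resonant part is zero.

\subsection{Stability of the envelope equation}

\begin{lemma}\label{lem:tri}
For $f,g,v\in\cH$,
\[
|b(f,g,v)|+|\bar b(f,g,v)|\le C\|f\|_{1/2,0}\,\|g\|_{1,1}\,\|v\|_{1/2,0},\qquad\|v\|_{1/2,0}^2\le\|v\|\,\|v\|_{1,0}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality bounds $|b(f,g,v)|$ by
\[
\Big(\|f_h\|_{L^2_zL^4_h}\|\nabla_hg\|_{L^\infty_zL^2_h}+\|f_3\|_{L^\infty_zL^2_h}\|\p_zg\|_{L^2_zL^4_h}\Big)\|v\|_{L^2_zL^4_h}.
\]
We use the embeddings $H^{1/2}(\T^2)\subset L^4$ and $H^1(0,a)\subset L^\infty$, together with
\[
\|f_3(z)\|_{L^2(\T^2)}^2=-2\operatorname{Re}\int_0^z\!\!\int_{\T^2}\overline{f_3}\,\dv_hf_h\le C\|f\|_{1/2,0}^2 .
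\]
The bound passes to $\bar b$ because $\cL(\tau)$ preserves the norms. The second inequality is the Cauchy--Schwarz inequality.
\end{proof}

The following form of Gronwall's lemma serves for both \eqref{NS} and \eqref{lim}.

\begin{lemma}\label{lem:gron}
Let $v:[0,T]\to\cH$ be bounded and measurable. Let $n,g\in L^2(0,T)$ and $q\in L^{4/3}(0,T)$ be nonnegative, with $\|v\|_{1,0}\le n$, and let $\delta\geq 0$. Assume that for all $t$
\[
\|v(t)\|^2+\int_0^tn^2\le\delta^2+C_0\int_0^t\Big((1+g)\,n\,\|v\|+q\,\|v\|_{1/2,0}\Big).
\]
Then, with $C$ depending only on $C_0$ and $T$,
\[
\mu:=\sup_t\|v(t)\|+\|n\|_{L^2}\le C\exp\big(C\|g\|_{L^2}^2\big)\big(\delta+\|q\|_{L^{4/3}}\big).
\]
\end{lemma}

\begin{proof}
We have $\|v\|_{L^4(0,T;H^{1/2,0})}\le\mu$ and $C_0(1+g)n\|v\|\le\frac12n^2+C(1+g^2)\|v\|^2$. Gronwall's lemma gives $\mu^2\le C\exp(C\|g\|_{L^2}^2)(\delta^2+\mu\|q\|_{L^{4/3}})$, and $\mu$ is finite.
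\end{proof}

Call $W$ \emph{admissible} if it is real, belongs to $L^\infty(0,T;\cH)\cap L^2(0,T;H^{1,1})$, and has Lipschitz coefficients $W_k=\co{N_k,W}$. Let $\|\cdot\|_*$ be the norm of $L^{4/3}(0,T;H^{-1/2,0})$. By Lemma \ref{lem:tri}, an admissible $W$ belongs to $L^4(0,T;H^{1/2,0})$, and $\|\bar Q(W,W)\|_*$ is finite. We measure its failure to solve \eqref{lim} by
\begin{gather*}
r[W]=\p_tW+\bar Q(W,W)-\Delta_hW+\kappa S_B(W)+\gamma S_T(\sigma),\\
\err(W)=C_1\exp\Big(C_1\int_0^T\|W\|_{1,1}^2\Big)\Big(\|u_0-W(0)\|+\|r[W]\|_*\Big),
\end{gather*}
where $C_1$ is a large constant depending only on $T$ and $\U$.

\begin{lemma}\label{lem:stab}
If $w,W$ are admissible and $w$ solves \eqref{lim}, then $\|w-W\|_Y\le\err(W)$.
\end{lemma}

\begin{proof}
We may assume $\|r[W]\|_*<\infty$. Pair the equation for $y=w-W$ with $\Proj_Ny$, integrate in time, and let $N\to\infty$ by dominated convergence. Since $(S_B(y),y)\ge0$ and $\bar b(w,w,y)-\bar b(W,W,y)=\bar b(y,W,y)$, we get
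\[
\frac12\|y(t)\|^2+\int_0^t\|\nabla_hy\|^2\le\frac12\|y(0)\|^2-\int_0^t\big(\bar b(y,W,y)+(r[W],y)\big).
\]
Apply Lemmas \ref{lem:tri} and \ref{lem:gron}, with $n=\|y\|_{1,0}$, $g=\|W\|_{1,1}$ and $q=\|r[W]\|_{-1/2,0}$.
\end{proof}

\subsection{Filtering the oscillating remainders}

The next lemma takes the place of all higher order correctors.

\begin{lemma}\label{lem:filter}
Assume that the weak solutions $u$ satisfy
\begin{equation}\label{apriori}
\sup_t\|u(t)\|^2+\int_0^T\|u\|_\nu^2=O(1).
\end{equation}
Let $W$ be a fixed admissible field, and let $Z$ be a regular field with $\Res Z(t,\cdot)=0$ for all $t$. Then
\[
\sup_{t\le T}\Big|\int_0^t\big(Z^\e(s),\,u(s)-\cL(s/\e)W(s)\big)\,ds\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The field $u-\cL(t/\e)W$ is bounded in $\cH$. The values of $Z$ lie in a compact subset of $L^2(\U)^3$, so $\|(\Proj-\Proj_N)Z\|\to0$ uniformly in $(t,\tau)$ as $N\to\infty$. By linearity, it is therefore enough to treat one mode,
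\[
Z=f(t,\tau)\,e^{-i\lambda_k\tau}N_k,
\]
where $f$ is bounded and Lipschitz and $\cE_0[f(t,\cdot)]=0$. Since $\|\psi_k\|=o(1)$, the integrand is then $f^\e y+o(1)$, with
\[
y=(u,\phi_k)-(W,N_k).
\]

The function $y$ is bounded in $W^{1,1}(0,T)$. Indeed, \eqref{weak} reads
\[
\frac d{dt}(u,\phi_k)=\Lambda(\phi_k,u)-2D(\phi_k,u)+b(u,\phi_k,u)+\gamma\int_{z=a}\sigma^\e\cdot\phi_{k,h},
\]
and each term on the right is $O(1+\|u\|_\nu^2)$, by \eqref{Lk} and because $\psi_k$ is thin.

The primitive $I(t)=\int_0^tf^\e$ tends to zero uniformly. To see this, cut $[0,T]$ into $n$ equal intervals, and freeze the slow variable at their left endpoints $t_j$. This gives
\[
\sup_t|I(t)|\le\frac Cn+2\sum_{j=1}^n\e\sup_{0\le\theta\le T/\e}\Big|\int_0^\theta f(t_j,\tau)\,d\tau\Big| .
\]
For fixed $n$ the sum tends to zero, because each integral is $o(\theta)$ as $\theta\to\infty$.

Hence $\int_0^tf^\e y=I(t)y(t)-\int_0^tI\,\p_ty$ tends to zero uniformly in $t$.
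\end{proof}

\section{Proof of convergence}\label{sec:proof}

We show that the filtered solution of \eqref{NS} obeys, up to $o(1)$, the same estimate as $w$ does in Lemma \ref{lem:stab}.

\begin{proposition}\label{prop:main}
The bound \eqref{apriori} holds for small $\e$, uniformly in $\omega$. For every fixed admissible $W$ with finitely many modes,
\[
\|u-\cL(t/\e)W\|_Y\le\err(W)+o(1).
\]
\end{proposition}

The proof occupies the next two paragraphs.

\subsection{The approximate solution and its remainder}

Set
\[
V=\sum_kW_k\phi_k+\psi_T=U+\psi,\qquad U=\cL(t/\e)W,\qquad v=u-V .
\]
The field $V$ is real and Lipschitz with values in $\cV$, and $\psi=\sum W_k\psi_k+\psi_T$ is thin. Expand $\frac12\|v\|^2=\frac12\|u\|^2-(u,V)+\frac12\|V\|^2$, and use \eqref{leray} and \eqref{weak} with $\phi=V$. Since $(e_3\wedge V,V)=0$ and $b(u,V,V)=0$, we obtain the relative energy inequality
\begin{equation}\label{rel}
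\frac12\|v(t)\|^2+\int_0^tD(v,v)\le\frac12\|v(0)\|^2-\int_0^t\Big[\Lambda(V,v)+b(u,V,v)-\gamma\int_{z=a}\sigma^\e\cdot v_h\Big].
\end{equation}
By Lemma \ref{lem:BL}, the linear terms in the bracket add up to
\[
\Big(\cL(t/\e)(\p_tW-\Delta_hW)+\kappa\sum_kW_kR_k^\e+\gamma R_T^\e,\ v\Big)+o(1)\|v\|_\nu .
\]
The nonlinear term is
\[
b(u,V,v)=b(v,U,v)+b(U,U,v)+b(\psi,U,v)+b(u,\psi,v).
\]
Its last two pieces are $o(1)(1+\|v\|_\nu^2)$, because $\psi$ is thin, $\nabla U$ is bounded and $\|u\|_\nu\le\|v\|_\nu+O(1)$. The bracket in \eqref{rel} therefore equals
\begin{equation}\label{bracket}
b(v,U,v)+\big(\cL(t/\e)r[W],v\big)+(Z^\e,v)+o(1)(1+\|v\|_\nu^2),
\end{equation}
where $Z=Z_0+\kappa Z_1+\gamma Z_2$ and
\begin{gather*}
Z_0=\cL(\tau)W\cdot\nabla\cL(\tau)W-\cL(\tau)\bar Q(W,W),\\
Z_1=\sum_kW_kR_k-\cL(\tau)S_B(W),\qquad Z_2=R_T-\cL(\tau)S_T(\sigma).
\end{gather*}
The three fields $Z_j$ are regular: $\bar Q(W,W)$ has finitely many modes, and $S_T(\sigma)$ is bounded in $H^1$ with Lipschitz coefficients. Their resonant parts vanish, by the definition of $\bar Q$ and by \eqref{Lk}--\eqref{LT}.

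\subsection{The energy estimate}

Insert \eqref{bracket} into \eqref{rel}. By Lemma \ref{lem:tri}, $|b(v,U,v)|\le C\|W\|_{1,1}\|v\|\,\|v\|_\nu$. Add $\int_0^t\|v\|^2$ to both sides, and absorb $o(1)\int_0^t\|v\|_\nu^2$ into the left-hand side. For small $\e$, this gives
\begin{multline}\label{energy}
\|v(t)\|^2+\int_0^t\|v\|_\nu^2\le\|u_0-W(0)\|^2+o(1)+2\Big|\int_0^t(Z^\e,v)\Big|\\
+C_0\int_0^t\Big((1+\|W\|_{1,1})\|v\|_\nu\|v\|+\|r[W]\|_{-1/2,0}\|v\|_{1/2,0}\Big),
\end{multline}
where $C_0$ depends only on $\U$. We use this inequality twice.

\smallskip\noindent$\bullet$ \emph{First step: the a priori bound.} Take $W=0$, so that $V=\psi_T$. Then $r[W]$ and $Z$ are bounded in $L^2(\U)$, and in particular $|(Z^\e,v)|\le C\|v\|_{1/2,0}$. Lemma \ref{lem:gron}, with $n=\|v\|_\nu$ and $q$ constant, bounds $\sup_t\|v\|^2+\int_0^T\|v\|_\nu^2$. Since $\|\psi_T\|_\nu=O(1)$, we obtain \eqref{apriori}. By Lemmas \ref{lem:wind} and \ref{lem:BL}, neither this bound nor the smallness required of $\e$ depends on $\omega$.

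\smallskip\noindent$\bullet$ \emph{Second step: general $W$.} Lemma \ref{lem:filter} now applies to $Z_0$, $Z_1$ and $Z_2$. As $v=u-U-\psi$ and $\|\psi\|=o(1)$, it shows that $\int_0^t(Z^\e,v)=o(1)$ uniformly in $t$. We apply Lemma \ref{lem:gron} to \eqref{energy}, with $\delta^2=\|u_0-W(0)\|^2+o(1)$, and get $\|v\|_Y\le\err(W)+o(1)$. Finally $\|\psi\|_Y=o(1)$, by \eqref{pointwise} and because $\nabla_h\psi_k=0$ when $k_h=0$. This proves Proposition \ref{prop:main}.\qed

\subsection{End of the proof of Theorem \ref{thm}}

Since $\cL(t/\e)$ preserves the norm of $Y$, Proposition \ref{prop:main} and Lemma \ref{lem:stab} give
\begin{equation}\label{final}
\|u-\cL(t/\e)w\|_Y\le2\err(W)+o(1)
\end{equation}
for every fixed admissible $W$ with finitely many modes. The pair $(\kappa,\gamma)$ is bounded. It is thus enough to show that the left-hand side tends to zero along any subsequence on which $(\kappa,\gamma)$ has a limit $(\kappa_0,\gamma_0)$.

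Let $w_0$ solve \eqref{lim} with the coefficients $\kappa_0,\gamma_0$, and take $W=\Proj_Nw_0$. The projection $\Proj_N$ commutes with $\Delta_h$ and $S_B$. Along the subsequence, $r[W]$ therefore converges in the norm $\|\cdot\|_*$ to
\[
r_N=\bar Q(\Proj_Nw_0,\Proj_Nw_0)-\Proj_N\bar Q(w_0,w_0)+\gamma_0(\Proj-\Proj_N)S_T(\sigma).
\]
By \eqref{final},
\[
\limsup\|u-\cL(t/\e)w\|_Y\le2C_1\exp\Big(C_1\int_0^T\|w_0\|_{1,1}^2\Big)\big(\|u_0-\Proj_Nu_0\|+\|r_N\|_*\big).
\]
Now let $N\to\infty$. By dominated convergence, $\Proj_Nw_0\to w_0$ in $L^2(0,T;H^{1,1})\cap L^4(0,T;H^{1/2,0})$. Lemma \ref{lem:tri} then shows that $\bar Q(\Proj_Nw_0,\Proj_Nw_0)\to\bar Q(w_0,w_0)$ in the norm $\|\cdot\|_*$. In the same norm, and again by dominated convergence, $\Proj_N\bar Q(w_0,w_0)\to\bar Q(w_0,w_0)$ and $\Proj_NS_T(\sigma)\to S_T(\sigma)$. Hence $\|r_N\|_*\to0$, and the almost sure convergence follows.

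Lastly, $\|u\|_Y$ and $\|w\|_Y$ are bounded uniformly in $\omega$ for small $\e$, by \eqref{apriori} and by Lemma \ref{lem:stab} with $W=0$. Dominated convergence on $E$ gives the convergence in $L^p(E)$.\qed

\section*{Appendix A: proof of Lemma \ref{lem:wind}}

Write $\hat\varphi(\mu)=\int e^{-i\mu\tau}\varphi(\tau)\,d\tau$. Choose $\hat\varphi$ smooth, real and even, equal to $1$ on some interval $[-\eta,\eta]$, and with compact support so small that $\pm1+\operatorname{supp}\hat\varphi\subset V_\pm$. By Fourier inversion,
\[
\big[\varphi*_\tau(e^{\pm i\tau-\alpha|\tau|}\sigma)\big](\tau)=\int_\R\hat\varphi(\mu)e^{i\mu\tau}\mathcal F_\alpha\sigma(\mu\mp1)\,d\mu .
\]
As $\alpha\to0$, the left-hand side tends to $\varphi*_\tau(e^{\pm i\tau}\sigma)$, and the right-hand side tends to zero by {\bf(H2)}. This proves (i) almost everywhere. By continuity, it holds almost surely for all $(t,\tau,x_h)$.

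Let $s_k(t,\tau)=\int_{z=a}\overline{N_{k,h}}\cdot\sigma$. If $\vartheta$ is an independent phase, uniform on $\R/2\pi\Z$, the process $\tau\mapsto e^{i(\vartheta+\lambda_k\tau)}s_k(t,\tau)$ is bounded and stationary. By Birkhoff's ergodic theorem, its time averages converge almost surely. Thus, outside a single null set, $\cE_{-\lambda_k}[s_k(t,\cdot)]$ exists for all $k$ and all rational $t$. As $s_k$ is Lipschitz in $t$, the average exists for all $t$ and is Lipschitz as well.

For bounded $f$, dominated convergence gives $\cE_\mu[\varphi*f]=\hat\varphi(\mu)\cE_\mu[f]$ whenever $\cE_\mu[f]$ exists. Take $f=e^{\pm i\tau}s_k$ and $\mu=\pm1-\lambda_k$. By (i), $\cE_{-\lambda_k}[s_k]=0$ when $1-|\lambda_k|\le\eta$. The remaining modes satisfy $|k_h|^2=(1-\lambda_k^2)|k|^2\ge\eta|k|^2$. For them, {\bf(H0)} gives $|s_k|\le C|k_h|^{-3}\le C'|k|^{-3}$. The $H^1$ bound follows, since $\sum_{k\neq0}|k|^{-4}<\infty$.\qed

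\section*{Appendix B: proof of Proposition \ref{prop:lim}}

The argument is that of \cite{CDGG}, and rests on the counting of resonances due to A.~Babin, A.~Mahalov and B.~Nicolaenko \cite{BMN}. Since
\begin{equation}\label{coef}\tag{B.1}
|\bar b(f,g,\overline{N_k})|=|\bar b(f,\overline{N_k},g)|\le C_k\|f\|\,\|g\|,
\end{equation}
any solution has Lipschitz coefficients. Uniqueness then follows from Lemma \ref{lem:stab}.

For existence, let $w=\Proj_Nw$ solve the Galerkin truncation of \eqref{lim}. The energy estimate bounds $\|w\|_Y$ independently of $N$. We claim that
\begin{equation}\label{claim}\tag{B.2}
|\bar b(w,w,\p_z^2w)|\le C\|\nabla_hw\|\,\|\p_zw\|\,\big(\|\p_zw\|+\|\nabla_h\p_zw\|\big).
\end{equation}
The field $U=\cL(\tau)w$ is a trigonometric polynomial, $2a$-periodic in $z$, with $U_h$ even and $U_3$ odd in $z$. Integrating by parts and using $\dv U=0$, we get
\[
-b(U,U,\p_z^2U)=\frac12\int_{\T^2\times(-a,a)}\Big((\p_zU_h\cdot\nabla_hU)\cdot\p_zU-(\dv_hU_h)|\p_zU|^2\Big).
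\]
For $k\neq0$, the coefficient of $e^{ik\cdot x}$ in $U$ is a combination of $e^{\pm i\lambda_k\tau}$, with amplitudes at most $C\alpha_k$, where $\alpha_k=\sum_\pm|\co{N_{(k_h,\pm k_3)},w}|$. Averaging in $\tau$ gives
\[
|\bar b(w,w,\p_z^2w)|\le C\sum|k_h|\alpha_k\,|l_3|\alpha_l\,|m_3|\alpha_m .
\]
The sum runs over nonzero $k,l,m$ with $k+l+m=0$ and $\lambda_k\pm\lambda_l\pm\lambda_m=0$ for some signs. The latter condition implies
\[
\big(\lambda_k^2|l|^2|m|^2-l_3^2|m|^2-m_3^2|l|^2\big)^2-4l_3^2m_3^2|l|^2|m|^2=0 .
\]
Fix $k_h$ and $l_h$. For each $k_3\ne0$, this is an equation of degree $8$ in $l_3$, with leading coefficient $\lambda_k^2(\lambda_k^2-4)\ne0$, so it has at most $8$ roots. Apply the Cauchy--Schwarz inequality in $(k_3,l_3)$ to the terms with $k_3\neq0$, separating the first factor from the other two, and in $l_3$ to the terms with $k_3=0$. The sum over the vertical frequencies is then at most $(1+\sqrt8)\,x(k_h)y(l_h)y(m_h)$, where
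\[
x(k_h)^2=\sum_{k_3}|k_h|^2\alpha_k^2,\qquad y(l_h)^2=\sum_{l_3}l_3^2\alpha_l^2 .
\]
Let $\check x,\check y$ be the functions on $\T^2$ with these Fourier coefficients. The remaining sum is a constant times $\int_{\T^2}\check x\,\check y^2$, and is bounded by $C\|\check x\|_{L^2}\|\check y\|_{L^4}^2\le C\|\check x\|_{L^2}\|\check y\|_{L^2}\|\check y\|_{H^1}$. This proves \eqref{claim}.

Pair the truncated equation with $-\p_z^2w$. The term $S_B$ has the favourable sign, and $S_T(\sigma)$ is bounded in $H^1$. By \eqref{claim} and Gronwall's lemma, $w$ is bounded in $L^\infty(0,T;H^{0,1})\cap L^2(0,T;H^{1,1})$ independently of $N$. By \eqref{coef}, each coefficient is Lipschitz uniformly in $N$. A subsequence therefore converges uniformly in each coefficient, and strongly in $L^2((0,T)\times\U)$. By \eqref{coef} again, its limit solves \eqref{lim}. Uniqueness implies that the whole sequence converges, so that $w$ is measurable in $\omega$.\qed

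\end{document}
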